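\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Wb}{\mathscr{W}b}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{The Wasserstein cost of importance sampling with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_i,W_i)$ be iid weighted samples in $\R^d$, $d\ge3$, with proposal density $f$ and target density $g$, and let $\hat g_n=\sum_i W_i\delta_{X_i}/\sum_i W_i$. Coste and Goldman estimated $\W_p^p(\hat g_n,g)$ for regular densities and bounded deterministic weights. They left open the case of unbounded weights, and that of the random weights of annealed importance sampling. We solve both problems. If $g$ is bounded above and below on the cube and $p>d/(d-1)$, then for \emph{every} proposal and \emph{every} weight distribution
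$$\lim_{n\to\infty}n^{p/d}\,\E[\W_p^p(\hat g_n,g)]=\int\beta_{p,d}(\eta_x)\,g(x)f(x)^{-p/d}\,dx,$$
where $\eta_x$ is the law of the normalized weight at $x$. The limit is finite if and only if $\E[W^{1+p/d}]<\infty$. We also determine the cost up to constants at finite $n$, in terms of an effective sample size of order $1+p/d$.

The limit formula extends to every $p\ge1$, and to arbitrary target densities on $\R^d$ when $p<d/2$, under sharp moment conditions that allow weights of infinite variance. As $d\to\infty$, the loss of sample size due to the randomness of the weights tends to the entropy factor of Chatterjee and Diaconis.
\end{abstract}

\maketitle

\section{Introduction}

Importance sampling (IS) replaces samples from a probability density $g$ on $\R^d$ by weighted samples from another density $f$. It only requires a random pair $(X,W)$, where $X$ has density $f$ and $W\ge0$, such that
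\begin{equation}\label{eq:is}
\E[W\varphi(X)]=\int\varphi g\qquad\text{for every bounded measurable }\varphi.
\end{equation}
The classical choice is $W=g(X)/f(X)$. In annealed importance sampling \cite{Neal}, $X$ is the endpoint of a Markov chain and $W$ depends on the whole trajectory. In that case \eqref{eq:is} says only that $\E[W\mid X]=g(X)/f(X)$.

\begin{definition}
Let $(X_i,W_i)$ be iid copies of a pair satisfying \eqref{eq:is}. The self-normalized importance sampling measure is
$$\hat g_n=\sum_{i=1}^n\bar W_i\delta_{X_i},\qquad \bar W_i=\frac{W_i}{Z_n},\qquad Z_n=\sum_{i=1}^nW_i.$$
If $Z_n=0$ we set $\hat g_n=g$ and $\bar W_i=0$. When $g(x)>0$, we denote by $\eta_x$ the conditional law of $Wf(x)/g(x)$ given $X=x$.
\end{definition}

The law $\eta_x$ has mean one and describes the noise in the weights. For classical IS it is $\delta_1$.

Large weights are the main practical difficulty of the method. For a fixed test function, Chatterjee and Diaconis \cite{CD} showed that the relevant sample size is $\exp(\E[W\log W])$, provided that $\log W$ is concentrated under the target. The error of the whole measure $\hat g_n$ was studied by Coste and Goldman \cite{CG}. They proved that $\E[\W_p^p(\hat g_n,g)]$ lies asymptotically between two constant multiples of $n^{-p/d}\int gf^{-p/d}$. Their theorem assumes that $W=g(X)/f(X)$ and that $f,g$ are Lipschitz and bounded above and below on the cube, so that large weights never occur. They single out this restriction as the main limitation of their work, and ask for a version with random weights \cite[Section 3.2]{CG}.

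In this paper we answer both questions and identify exactly how heavy the weights may be. The threshold is in general not the variance. For $\W_2$ and a target bounded above and below, it is the moment of order $1+2/d$.

\section{Main results}

Throughout, $d\ge3$, $p\ge1$, $Q_0=(0,1)^d$ and
$$q=\frac pd,\qquad a=\frac d{d-1},\qquad
\Psi(w)=\begin{cases}w^a&\text{if }p<a,\\ w^a\log(e+w)&\text{if }p=a,\\ w^{1+q}&\text{if }p>a.\end{cases}$$
Since $a\le3/2$, the last case contains every $p>3/2$.

\subsection{Asymptotic behavior of the Wasserstein distance}

Some of the results use the following assumption, which concerns the target only and involves no continuity.

\begin{hypothesis}\label{hyp}
The density $g$ vanishes outside $Q_0$, and $c^{-1}\le g\le c$ on $Q_0$ for some constant $c$.
\end{hypothesis}

To each probability law $\eta$ on $[0,\infty)$ with mean one we associate in \eqref{def:beta} a constant $\beta_{p,d}(\eta)\in(0,\infty]$. It is the cost per unit volume of transporting a Poisson process with iid weights of law $\eta$ to the Lebesgue measure. We set
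$$I=\int_{\{g>0\}}\beta_{p,d}(\eta_x)\,g(x)f(x)^{-p/d}\,dx .$$

\begin{theorem}\label{thm:main}
Let $(X,W)$ satisfy \eqref{eq:is}.
\begin{enumerate}
\item[(i)] Without any further assumption, $\liminf_{n}n^{p/d}\,\E[\W_p^p(\hat g_n,g)]\ge I$.
\item[(ii)] We have $I<\infty$ and $n^{p/d}\,\W_p^p(\hat g_n,g)\to I$ in $L^1$ in each of the following cases:
\begin{enumerate}
\item[(A)] Hypothesis \ref{hyp} holds and $\E[\Psi(W)]<\infty$;
\item[(B)] $p<d/2$, $\E|X|^p<\infty$, and $\E[W^s(1+|X|)^{sp}]<\infty$ for some $s>d/(d-p)$.
\end{enumerate}
\item[(iii)] If Hypothesis \ref{hyp} holds and $p>a$, then for every proposal and every weight distribution
$$\lim_{n\to\infty}n^{p/d}\,\E[\W_p^p(\hat g_n,g)]=I\in(0,\infty],\qquad I\asymp\E[W^{1+p/d}].$$
\end{enumerate}
\end{theorem}

The next result describes the constant. Below, $v_d$ is the volume of the unit ball and $\gamma$ is Euler's constant.

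\begin{theorem}\label{thm:const}
Let $\eta$ be a probability law on $[0,\infty)$ with mean one.
\begin{enumerate}
\item[(i)] $\beta_{p,d}(\eta)<\infty$ if and only if $\int\Psi\,d\eta<\infty$. If $p>a$, then $\beta_{p,d}(\eta)\asymp\int w^{1+q}d\eta$.
\item[(ii)] Fix $p$, suppose that $\eta$ has bounded support, and let $H=\int w\log w\,d\eta$. There is $C=C(p,\eta)$ such that for all large $d$,
$$e^{q(H-\gamma)}\le v_d^{\,q}\,\beta_{p,d}(\eta)\le\Gamma(1+q)\int w^{1+q}d\eta+Ce^{-d/50}.$$
In particular $\big(\beta_{p,d}(\delta_1)/\beta_{p,d}(\eta)\big)^{d/p}\to e^{-H}$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{The cost at finite sample size}

Let $\tau_n=\E[W\1_{W>n}]$ be the target mass carried by weights larger than $n$. Let $g_n$ be the probability density that remains when they are discarded:
$$\int\varphi g_n=(1-\tau_n)^{-1}\,\E[W\1_{W\le n}\varphi(X)].$$

\begin{theorem}\label{thm:finite}
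Assume Hypothesis \ref{hyp} and $p>a$. For every proposal, every weight distribution and every $n$ such that $\tau_n\le1/2$,
\begin{align*}
\E[\W_p^p(\hat g_n,g)]&\asymp\E\Big[\sum_{i=1}^n\bar W_i^{1+p/d}\Big]+\W_p^p(g_n,g)\\
&\asymp n\,\E\big[\min(W/n,1)^{1+p/d}\big]+\W_p^p(g_n,g).
\end{align*}
The implied constants depend only on $p,d,c$. Moreover, $\E[\W_p^p(\hat g_n,g)]\les n^{-p/d}\E[W^{1+p/d}]$ for all $n\ge1$.
\end{theorem}

The sum $\sum_i\bar W_i^{1+p/d}$ can be computed from the weights. The term $\W_p^p(g_n,g)$ accounts for the part of the target that the sample is unlikely to see, and it is $O(\tau_n)$.

\subsection{Remarks}

\paragraph{A} Taking $f=g=\1_{Q_0}$ and $W=1$ shows that $\beta_{p,d}(\delta_1)$ is the constant $\beta_{p,d}$ of \cite{GT,CG}. Theorem \ref{thm:main} therefore contains the main theorem of \cite{CG}. It also confirms the expectation expressed there that, for random weights, the constant depends on their law.

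\medskip
\paragraph{B} Suppose that $\PP(W>t)\asymp t^{-\alpha}$ with $\alpha>1$, in the setting of Theorem \ref{thm:finite}. Wherever the large weights are located,
$$\E[\W_p^p(\hat g_n,g)]\asymp\begin{cases}n^{-p/d}&\text{if }\alpha>1+p/d,\\ n^{-p/d}\log n&\text{if }\alpha=1+p/d,\\ n^{1-\alpha}&\text{if }\alpha<1+p/d.\end{cases}$$

\medskip
\paragraph{C} The moment conditions are sharp. By Theorem \ref{thm:const}, the condition in (A) is necessary for the rate $n^{-p/d}$ when $X$ is uniform and independent of $W$.

For (B), let $f=g$ be uniform on two separated cubes. Take weights independent of $X$ with a Pareto tail of index $\alpha<\min(2,d/(d-p))$. The masses given by $\hat g_n$ to the two cubes fluctuate at order $n^{1/\alpha-1}\gg n^{-p/d}$, so the exponent $d/(d-p)$ cannot be lowered. The same target with $W=1$ shows that the range $p<d/2$ cannot be enlarged.

\medskip
\paragraph{D} Let $g=\mathcal N(0,\mathrm{Id})$, $f=\mathcal N(0,\sigma^2\mathrm{Id})$, $W=g(X)/f(X)$ and $p<d/2$. Condition (B) holds if $\sigma^2>p/d$, and $I=\infty$ otherwise. The limit formula is thus valid for every $\sigma$, and the rate is $n^{-p/d}$ exactly when $\sigma^2>p/d$. By contrast, the weights have finite variance only when $\sigma^2>1/2$.

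\subsection{Optimal sampling distribution and effective sample size}

Jensen's inequality applied to \eqref{def:beta} gives $\beta_{p,d}(\eta)\ge\beta_{p,d}(\delta_1)$. By H\"older's inequality, $\int gf^{-p/d}$ is minimal at $f^*\propto g^{d/(d+p)}$, the density found in \cite{CG}. Theorem \ref{thm:main}(i) now shows that classical IS with proposal $f^*$ is asymptotically optimal among \emph{all} pairs satisfying \eqref{eq:is}, as soon as it satisfies (A) or (B). This covers every target as in Hypothesis \ref{hyp}, and Gaussian targets for $p<d/2$.

Theorem \ref{thm:finite} says that the effective sample size relevant to $\W_p$ is $(\sum_i\bar W_i^{1+p/d})^{-d/p}$. For $p=d$ this is the usual $1/\sum_i\bar W_i^2$. As $p/d\to0$ it becomes the exponential of the entropy of the weights. Theorem \ref{thm:const}(ii) is an exact form of the latter statement: in high dimension, noise of law $\eta$ divides the sample size by $e^{H}$.

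\subsection{Proof outline}

We spread each atom over a cube whose volume is comparable to its own mass. This removes the nonlinear effect of heavy atoms, and what remains is a sum of independent vector fields (Proposition \ref{prop:spread}). That estimate gives Theorem \ref{thm:finite} and controls all scales much larger than $n^{-1/d}$. At scale $n^{-1/d}$ the sample looks like a homogeneous compound Poisson process. Sections \ref{sec:upper} and \ref{sec:lower} deduce the upper and lower bounds from a few lemmas, which are proved in Section \ref{sec:tech}. Sections \ref{sec:finite} and \ref{sec:high} complete the proofs of Theorems \ref{thm:finite} and \ref{thm:const}.

\section{Related work and perspectives}

\subsection{Literature review}

For unweighted points, the uniform constant was shown to exist for all $p\ge1$ in \cite{GT}. For general densities, upper and lower bounds with two different constants go back to \cite{BB,DSS}, and \cite{CGPT} treats unbounded samples for large $p$. The two constants were proved equal for $p=2$ in \cite{GHT}. Huesmann and Wachtel \cite{HW} recently proved the equality for every $p\ge1$, by comparing both constants with the stationary cost of \cite{HS,Hu}. Combined with \cite{CG}, this gives the exact limit under the hypotheses of \cite{CG}. Lemmas \ref{lem:cutoff} and \ref{lem:stationary} below also go through the stationary cost, and we claim no novelty for them when $\eta=\delta_1$. We prove them because we need them for weights with barely more than one moment.

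Compound Poisson processes were considered in \cite{Hu}, where the cost for $p=1$ is shown to be finite for square-integrable weights. Importance sampling on path space is the subject of \cite{Coste}. On the statistical side, the tail index of the weights is a standard diagnostic \cite{PSIS}, and effective sample sizes based on $\ell^s$ norms appear in \cite{HR}. We know of no earlier result that determines the Wasserstein cost in $\R^d$ for heavy-tailed weights.

Several of our tools are borrowed. The comparison with a negative Sobolev norm after smoothing comes from \cite{AST,Ledoux,Peyre}, the dyadic matching from \cite{DSS,FG}, and the boundary cost from \cite{FiGi,BB}. The allocation of Section \ref{sec:high} is the exponential race used in \cite{LE}. The concentration of its cell volumes is known for ordinary Voronoi cells \cite{AS}. The leading order of the unweighted matching constant in high dimension is due to Talagrand \cite{Tal}.

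\subsection{Future work}

We do not obtain a two-sided estimate at finite $n$ for $p\le a$, where long-range interactions between heavy atoms matter. The case $d=2$, and targets that violate Hypothesis \ref{hyp} when $p\ge d/2$, are also not covered by our upper bounds.

\section{Background and notation}

\subsection*{Notation}
We write $A\les B$ if $A\le CB$ with $C$ depending only on $p,d,c$, unless stated otherwise, and $A\asymp B$ if both inequalities hold. Densities are identified with measures. The side of a cube $Q$ is $\ell(Q)$, $p'$ is the conjugate exponent, and $\M u$ is the maximal function of $|u|$.

\subsection*{Transport costs}
For measures of equal mass, $\W_p^p(\mu,\lambda)$ is the minimum of $\int|x-y|^pd\Pi$ over couplings $\Pi$. The boundary cost $\Wb_Q^p(\mu,\lambda)$ on an open cube $Q$ is the same minimum over measures on $\overline Q\times\overline Q$ whose marginals agree with $\mu$ and $\lambda$ inside $Q$. Both costs are homogeneous of degree one and subadditive in the pair $(\mu,\lambda)$, hence convex. For disjoint cubes one has \cite{BB,CGPT}
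\begin{equation}\label{eq:super}
\W_p^p(\mu,\lambda)\ge\sum_Q\Wb_Q^p(\mu,\lambda).
\end{equation}
When $(\mu,\lambda)$ is replaced by $(\mu',\lambda')$, either cost on a cube $Q$ changes by at most
\begin{equation}\label{eq:tv}
C\,\ell(Q)^p\big(\|\mu-\mu'\|_{\TV}+\|\lambda-\lambda'\|_{\TV}\big).
\end{equation}
To see this, keep the part of the plan that is still admissible and complete it arbitrarily.

\subsection*{The negative Sobolev norm}
Under Hypothesis \ref{hyp}, for a signed measure $\sigma$ on $Q_0$ we set
$$\|\sigma\|_*=\sup\Big\{\int\varphi\,d\sigma:\ \varphi\in C^1(\overline{Q_0}),\ \int\varphi g=0,\ \|\nabla\varphi\|_{p'}\le1\Big\}.$$
This seminorm vanishes on multiples of $g$. If $\mu\ge0$ has mass $z>0$, then \cite{Peyre,Ledoux,GT}
\begin{equation}\label{eq:peyre}
\W_p(\mu,zg)\les z^{1/p-1}\|\mu\|_*.
\end{equation}
Lipschitz functions on $Q_0$ or on $\R^d$ satisfy \cite{Haj}
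\begin{equation}\label{eq:haj}
|\varphi(x)-\varphi(y)|\les|x-y|\big(\M\nabla\varphi(x)+\M\nabla\varphi(y)\big).
\end{equation}
Integrating \eqref{eq:haj} against an optimal plan, and using H\"older's inequality and the maximal inequality, gives
\begin{equation}\label{eq:rev}
\|\lambda\|_*\les\W_p(\lambda,g)\qquad\text{for every probability density }\lambda\le2c\text{ on }Q_0.
\end{equation}

\subsection*{Sums over a sample}
Let $\mathsf P$ be a finite measure on $\R^d\times[0,\infty)$ and write $\langle F\rangle=\int F\,d\mathsf P$. By a \emph{sample} we mean either a Poisson process with intensity $n\mathsf P$, or $n$ iid points with law $\mathsf P$ when $\mathsf P$ is a probability. In both cases the Marcinkiewicz--Zygmund and Rosenthal inequalities give, with constants depending on $s\ge1$,
\begin{equation}\label{eq:ros}
\E\Big|\sum_iF_i-n\langle F\rangle\Big|^s\les\E\Big(\sum_i|F_i|^2\Big)^{s/2}\les
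\begin{cases}\min\big\{(n\langle|F|^2\rangle)^{s/2},\ n\langle|F|^s\rangle\big\}&\text{if }s\le2,\\ (n\langle|F|^2\rangle)^{s/2}+n\langle|F|^s\rangle&\text{if }s\ge2.\end{cases}
\end{equation}
Suppose that $0\le m\le1$ and $n\langle m\rangle\le1$, and let $k=\max(1,q)$. Jensen's inequality for the measure $nm\,d\mathsf P$ gives $(n\langle m^2\rangle)^k\le n\langle m^{1+k}\rangle$. Hence
\begin{equation}\label{eq:mass}
\E\Big|\sum_im_i-n\langle m\rangle\Big|^{2k}\les n\langle m^{1+q}\rangle .
\end{equation}
Finally, for a fixed law of nonnegative weights with $\langle W\rangle=1$, the probability that $\sum_iW_i\le(1-\eps)n$ decays exponentially in $n$.

\section{Proof of the upper bound}\label{sec:upper}

\subsection{The setup}

We set $m_i=W_i/n$, $\mu_n=\sum_im_i\delta_{X_i}$ and $z=Z_n/n$. When $z>0$ we have $\W_p^p(\hat g_n,g)=z^{-1}\W_p^p(\mu_n,zg)$.

Let $\nu$ be a finite measure on $[0,\infty)$ with $\bar\nu=\int w\,d\nu<\infty$. Let $\xi$ be the random measure $\sum_i w_i\delta_{x_i}$, where $(x_i,w_i)$ is a Poisson process with intensity $dx\otimes\nu$. With $\Lambda_L=(0,L)^d$ we define
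$$C_L(\nu)=L^{-d}\,\E\,\W_p^p\Big(\1_{\Lambda_L}\xi,\frac{\xi(\Lambda_L)}{L^d}\1_{\Lambda_L}\Big),\qquad
\underline C_L(\nu)=L^{-d}\,\E\,\Wb^p_{\Lambda_L}(\xi,\bar\nu),$$
and, for a probability law $\eta$ with mean one,
\begin{equation}\label{def:beta}
\beta_{p,d}(\eta)=\liminf_{L\to\infty}\underline C_L(\eta).
\end{equation}
Let $\nu_x$ be $f(x)$ times the conditional law of $W$ given $X=x$, so that $\bar\nu_x=g(x)$. Rescaling space and mass gives
\begin{equation}\label{eq:scale}
C_L(\nu_x)=g(x)f(x)^{-q}\,C_{Lf(x)^{1/d}}(\eta_x),
\end{equation}
and the same identity holds for $\underline C_L$. Both costs vanish when $g(x)=0$.

\subsection{Dyadic decomposition}

For $L\ge1$ and $n$ large, let $h=2^{-K}\le1$ be such that $L_n:=hn^{1/d}\in[L,2L)$. Let $\D$ be the family of dyadic cubes of side $h$ in $\R^d$, and set
$$\kappa_Q=\frac{\mu_n(Q)}{g(Q)},\qquad\lambda_h=\sum_{Q\in\D}\kappa_Q\1_Qg ,$$
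with $\kappa_Q=0$ if $g(Q)=0$. The first lemma needs no assumption beyond \eqref{eq:is}.

\begin{lemma}\label{lem:local}
For fixed $L$, both of the following differences tend to $0$ in $L^1$ as $n\to\infty$:
$$n^q\sum_{Q\in\D}\W_p^p(\1_Q\mu_n,\kappa_Q\1_Qg)-\int C_{L_n}(\nu_x)\,dx,\qquad
n^q\sum_{Q\in\D}\Wb_Q^p(\mu_n,zg)-\int\underline C_{L_n}(\nu_x)\,dx .$$
\end{lemma}

\begin{lemma}\label{lem:large}
Under (A) or (B), $\lim_{L\to\infty}\limsup_{n\to\infty}n^q\,\E\W_p^p(\lambda_h,zg)=0$. Moreover, the functions $x\mapsto C_L(\nu_x)$, $L\ge1$, are dominated by one integrable function, and $\int\Psi\,d\eta_x<\infty$ for $g$-almost every $x$.
\end{lemma}

\begin{lemma}\label{lem:cutoff}
If $\int\Psi\,d\eta<\infty$, then $\limsup_{L\to\infty}C_L(\eta)\le\beta_{p,d}(\eta)$.
\end{lemma}

\subsection{Conclusion of the upper bound}

Assume (A) or (B). By the triangle inequality and subadditivity,
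$$\W_p(\mu_n,zg)\le\Big(\sum_{Q\in\D}\W_p^p(\1_Q\mu_n,\kappa_Q\1_Qg)\Big)^{1/p}+\W_p(\lambda_h,zg).$$
We take $L^p(\PP)$ norms and let $n\to\infty$, then $L\to\infty$. Lemmas \ref{lem:local} and \ref{lem:large} give
$$\limsup_{n\to\infty}n^q\,\E\W_p^p(\mu_n,zg)\le\limsup_{L\to\infty}\int C_L(\nu_x)\,dx<\infty .$$
By the reverse Fatou lemma, \eqref{eq:scale} and Lemma \ref{lem:cutoff}, the right-hand side is at most $I$.

It remains to normalize. On $\{z\ge1-\eps\}$ we lose a factor $(1-\eps)^{-1}$. The complementary event has exponentially small probability, which is enough under (A). Under (B), we bound the cost on that event by $C(\int|x|^pg+\sum_i|X_i|^p)$ and use
$$\E\big[|X_n|^p\1_{z<1-\eps}\big]\le\E|X|^p\;\PP\big(Z_{n-1}<(1-\eps)n\big).$$
In both cases we conclude that
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}n^q\,\E\W_p^p(\hat g_n,g)\le I\qquad\text{and}\qquad\limsup_{n\to\infty}n^q\,\E\W_p^p(\hat g_n,g)<\infty .
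\end{equation}

\section{Proof of the lower bound}\label{sec:lower}

\subsection{The lower bound}

Fatou's lemma and \eqref{eq:scale} give $\liminf_{L\to\infty}\int\underline C_L(\nu_x)\,dx\ge I$. We combine this with \eqref{eq:super}, Lemma \ref{lem:local} and the convergence $z\to1$ in probability. This yields
$$\PP\big(n^q\W_p^p(\hat g_n,g)\ge t\big)\to1\qquad\text{for every }t<I,$$
and Theorem \ref{thm:main}(i) follows.

Under (A) or (B), \eqref{eq:upper} now shows that $I<\infty$ and that the means converge to $I$. The negative part of $n^q\W_p^p(\hat g_n,g)-I$ is bounded and tends to $0$ in probability, so the convergence holds in $L^1$. This proves Theorem \ref{thm:main}(ii).

\subsection{A stationary coupling}

In the rest of this section, $\xi$ is the compound Poisson process with $\nu=\eta$, $W$ has law $\eta$ and is independent of $\xi$, and $\beta=\beta_{p,d}(\eta)$. We write $\xi-y$ for the translate of $\xi$ by $-y$.

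\begin{lemma}\label{lem:stationary}
If $\beta<\infty$, there is a probability kernel $\pi(\xi,dx)$ on $\R^d$ whose translates $\Pi_y=y+\pi(\xi-y,\cdot)$ satisfy $\int\Pi_y\,dy=\xi$ almost surely. Moreover, a random vector $D$ with law $\E\pi$ satisfies $\E D=0$ and $\E|D|^p\le\beta$.
\end{lemma}

Stationarity and the Mecke formula \cite{LP} give, for measurable $F\ge0$,
\begin{equation}\label{eq:palm}
\E\int F(\xi-x)\,\pi(\xi,dx)=\E\big[WF(\xi+W\delta_0)\big].
\end{equation}

\subsection{Lower bounds on the constant}

We suppose that $\beta<\infty$ and prove that $\int\Psi\,d\eta<\infty$.

An atom of weight $w$ receives its mass with density at most one, which costs $\ges w^{1+q}$. Counting the cost at the atoms, we get
\begin{equation}\label{eq:atom}
\beta\ges\E[W^{1+q}].
\end{equation}
This settles the case $p>a$.

For $p\le a$ we use test functions. Fix $M$ large. Let $\varphi_w\ge0$ be Lipschitz functions, supported in the centered ball of radius $R(w)$ and equal to zero for $w>M$. Set $\varphi(y)=\sup_i\varphi_{w_i}(y-x_i)$. By \eqref{eq:palm} and $\E W=1$,
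\begin{equation}\label{eq:test}
\E\int(\varphi(x)-\varphi(0))\,\pi(\xi,dx)=\E\big[W(\varphi_W(0)-\varphi(0))_+\big]\ge e^{-v_d\E[R(W)^d]}\,\E[W\varphi_W(0)].
\end{equation}
The last step restricts to the event that no ball covers the origin.

First take $S=\E[W^a\1_{W\le M}]$, $R(w)=(w^a/S)^{1/d}\1_{w\le M}$ and $\varphi_w(y)=(R(w)-|y|)_+$. Then $\varphi$ is $1$-Lipschitz, so the left side of \eqref{eq:test} is at most $\beta^{1/p}$. Since $1+a/d=a$, the right side equals $e^{-v_d}S^{1/a}$. Letting $M\to\infty$ gives $\E[W^a]<\infty$, which settles the case $p<a$.

Now let $p=a$, so that $p'=d$. For $1\le w\le M$ take
$$R(w)=w^{a/d},\qquad\varphi_w(y)=w^{a/d}\log_+\frac{w^{a/d}}{\max(|y|,w^{1/d})},$$
and take $R(w)=0$, $\varphi_w=0$ otherwise. Put $S'=\E[W^a\log W\,\1_{1\le W\le M}]$. The right side of \eqref{eq:test} is at least $c_\eta S'$, with $c_\eta>0$ independent of $M$, because $\E[W^a]<\infty$.

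We have $\int|\nabla\varphi_w|^d\les w^a\log w$ and $w\|\nabla\varphi_w\|_\infty^d\le w^a$. The maximal inequality for stationary fields gives $\E[(\M\nabla\varphi(0))^d]\les\E|\nabla\varphi(0)|^d\les S'$. Adding the atom $W\delta_0$ increases $\M\nabla\varphi(0)$ by at most $\|\nabla\varphi_W\|_\infty$. Hence \eqref{eq:haj}, H\"older's inequality and \eqref{eq:palm} bound the left side of \eqref{eq:test} by $C\beta^{1/p}(S'+\E[W^a])^{1/d}$. It follows that $S'$ stays bounded as $M\to\infty$, as required.

\section{Proofs of the technical lemmas}\label{sec:tech}

\subsection{Spreading the atoms}

Assume Hypothesis \ref{hyp}, and consider a sample whose weighted mean measure satisfies $\langle W\delta_X\rangle\le g$. Set $m=W/n$ and $r=m^{1/d}$. For $x\in Q_0$ and $\rho>0$, let $g_{x,\rho}$ be $g$ conditioned on the smallest dyadic cube that contains $x$ and has side at least $\min(\rho,1)$. Let $g_{x,0}=\delta_x$. For $h=0$ or $h=2^{-K}\le1$ we define
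$$\lambda_h=\sum_im_i\,g_{X_i,h},\qquad\tilde\mu_h=\sum_im_i\,g_{X_i,\max(r_i,h)} .$$
This agrees with the previous definition of $\lambda_h$. Finally, we set
$$N(W)=\begin{cases}\langle W^{1+q}\rangle&\text{if }p>a,\\ \langle\Psi(W)\rangle+\langle\Psi(W)\rangle^{1/2}&\text{if }p\le a.\end{cases}$$
If $p\le a$, H\"older's inequality and $\langle W\rangle\le1$ give $\langle W^{1+q}\rangle\le\langle W^a\rangle^{p/a}$. So $\langle W^{1+q}\rangle\le N(W)$ in all cases.

\begin{proposition}\label{prop:spread}
We have
\begin{align}
\E\W_p^p(\lambda_h,\tilde\mu_h)+\|\E\tilde\mu_h-\E\lambda_h\|_*^p&\les n^{-q}\langle W^{1+q}\1_{W>nh^d}\rangle,\label{eq:S1}\\
\E\|\tilde\mu_h-\E\tilde\mu_h\|_*^p&\les n^{-q}N(W).\label{eq:S2}
\end{align}
If in addition $W\le M\le nh^d$, then
\begin{equation}\label{eq:S3}
\E\|\tilde\mu_h-\E\tilde\mu_h\|_*^p\les n^{-q}\big(M(nh^d)^{2/d-1}\big)^{p/2}.
\end{equation}
\end{proposition}

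\begin{proof}
Let $Q'$ be a dyadic child of $Q$. The function $u=g\1_{Q'}/g(Q')-g\1_Q/g(Q)$ has integral zero and is $O(\ell(Q)^{-d})$. By duality with the $L^1$ Poincar\'e inequality on $Q$, there is a vector field $b$ supported in $Q$ such that
\begin{equation}\label{eq:child}
|b|\les\ell(Q)^{1-d},\qquad\int\varphi u=\int b\cdot\nabla\varphi\quad\text{for all }\varphi\in C^1 .
\end{equation}

\emph{Proof of \eqref{eq:S1}.} Only atoms with $r>h$ are moved, and they travel a distance $\les r$. This bounds the first term. Summing \eqref{eq:child} over the cubes containing $x$ between the scales $h$ and $r$ gives $|\int\varphi\,d(g_{x,r}-g_{x,h})|\les r\,\M\nabla\varphi(x)$. By H\"older's inequality for the measure $nm\,d\mathsf P$, whose spatial marginal is at most $g$,
$$\int\varphi\,d(\E\tilde\mu_h-\E\lambda_h)\les n\langle mr\1_{r>h}\,\M\nabla\varphi(X)\rangle\les\big(n\langle mr^p\1_{r>h}\rangle\big)^{1/p}\|\M\nabla\varphi\|_{p'}.$$
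The maximal inequality applies because $p'>1$, and $nmr^p=n^{-q}W^{1+q}$.

\emph{Reduction to a square function.} Let $\rho=\max(r,h)$. Summing \eqref{eq:child} over the scales above $\rho$, we represent $m(g_{X,\rho}-g)$ by a vector field bounded by a constant times
$$\zeta(y)=m\,(|y-X|+\rho)^{1-d}.$$
If $\rho\ge1$ this field is zero. Applying \eqref{eq:ros} at each point $y$ gives
\begin{equation}\label{eq:square}
\E\|\tilde\mu_h-\E\tilde\mu_h\|_*^p\les\int_{Q_0}\E\Big(\sum_i\zeta_i(y)^2\Big)^{p/2}dy .
\end{equation}

\emph{Proof of \eqref{eq:S2} for $p>a$.} Since $p(d-1)>d$, we have $\int\zeta^p\les m^pr^{d-p(d-1)}=m^{1+q}$. By \eqref{eq:ros}, this is enough when $p\le2$. For $p>2$ we must also bound the $L^{p/2}$ norm of $V(y)=n\langle\zeta(y)^2\rangle$. Let $\psi\ge0$ and $s=(p/2)'$. Since $2d-2>d$,
$$\int\psi\zeta^2\les m^2r^{2-d}\M\psi(X)=mr^2\M\psi(X).$$
H\"older's inequality and the maximal inequality give $\int\psi V\les(n\langle mr^p\rangle)^{2/p}\|\psi\|_s$. By duality, $\int V^{p/2}\les n\langle m^{1+q}\rangle$.

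\emph{Proof of \eqref{eq:S2} for $p\le a$.} The set $\{\zeta>t\}$ has volume $\les(m/t)^a$, and it is empty for $t\ge r$. Take $t=n^{-1/d}$. Since $a<2$,
$$\int\zeta^2\1_{\zeta\le t}\les m^at^{2-a},\qquad\int\zeta^p\1_{\zeta>t}\les\begin{cases}m^at^{p-a}&\text{if }p<a,\\ m^a(1+\log_+(r/t))&\text{if }p=a.\end{cases}$$
We split the sum in \eqref{eq:square} according to whether $\zeta_i\le t$. We use Jensen's inequality for the small terms and subadditivity of $x\mapsto x^{p/2}$ for the large ones. Since $n\langle m^a\rangle=t^a\langle W^a\rangle$ and $r/t=W^{1/d}$, the result is
$$\les t^p\big(\langle W^a\rangle^{p/2}+\langle\Psi(W)\rangle\big)\les n^{-q}N(W).$$

\emph{Proof of \eqref{eq:S3}.} Here $\rho=h$. Put $\sigma^2=Mh^{2-d}/n$. For every $y$ we have $\zeta(y)\le\sigma$ and
$$n\langle\zeta(y)^2\rangle\le\frac Mn\int g(x)(|y-x|+h)^{2-2d}dx\les\sigma^2.$$
By \eqref{eq:ros}, the right side of \eqref{eq:square} is $\les\sigma^p$.
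\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}

Using conditional quantiles, we may write $W=w(X,U)$, where $(X,U)$ is uniform on $\{(x,u):0<u<f(x)\}$. We extend $w$ by zero to $\R^d\times(0,\infty)$. Then $g(x)=\int w(x,u)\,du$. Apart from its mass at $0$, $\nu_x$ is the image of $du$ under $w(x,\cdot)$.

Replacing $n$ by a Poisson number of samples changes $\mu_n$ by at most $n^{-1/2}$ in expected total variation. Also $\E|z-1|\to0$. By \eqref{eq:tv} and $n^qh^p\le(2L)^p$, we may therefore replace $zg$ by $g$, and $\mu_n$ by $\mu^w=n^{-1}\sum_iw(X_i,U_i)\delta_{X_i}$. Here $(X_i,U_i)$ is a Poisson process with intensity $n\,dx\,du$.

Let $w^*\ge0$ be another integrable function and $g^*=\int w^*du$. Both $\E\|\mu^w-\mu^{w^*}\|_{\TV}$ and $\|g-g^*\|_1$ are at most $\|w-w^*\|_1$. If $g^*(Q)>0$, then
$$\|\kappa_Q\1_Qg-\kappa_Q^*\1_Qg^*\|_1\le|\mu^w(Q)-\mu^{w^*}(Q)|+2\kappa_Q\|g-g^*\|_{L^1(Q)},$$
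and $\E\kappa_Q\le1$. If $g^*(Q)=0$, the left side has mean $g(Q)=\|g-g^*\|_{L^1(Q)}$. By \eqref{eq:tv}, replacing $w$ by $w^*$ changes each of the two sums by $O(L^p\|w-w^*\|_1)$ in $L^1$. The same comparison shows that $C_{L_n}(\nu_x)$ and $\underline C_{L_n}(\nu_x)$ are $O(L^p)$-Lipschitz functions of $w(x,\cdot)\in L^1(du)$. In particular they are measurable in $x$.

By density, it is enough to treat a finite combination $w^*$ of indicators of bounded boxes. The cubes on which $w^*$ depends on $x$ have vanishing total volume, so they are negligible. The other cubes give $O(h^{-d})$ nonzero independent terms, each of size $O(h^d)$ in $L^2$. By scaling, their means are $h^dC_{L_n}(\nu^*_x)$ and $h^d\underline C_{L_n}(\nu^*_x)$ respectively. Chebyshev's inequality concludes the proof. \qed

\subsection{Proof of Lemma \ref{lem:large}}

\subsubsection*{Case (A)}
Here $\E\lambda_h=g$. The event $\{z<1/4\}$ is exponentially unlikely. Outside it, \eqref{eq:peyre} gives
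\begin{equation}\label{eq:split}
\W_p(\lambda_h,zg)\les\W_p(\lambda_h,\tilde\mu_h)+\|\E\tilde\mu_h-\E\lambda_h\|_*+\|\tilde\mu_h-\E\tilde\mu_h\|_* .
\end{equation}
Fix $M\le L^d$, and split $\tilde\mu_h$ into the contributions of the weights $W\1_{W\le M}$ and $W\1_{W>M}$. Proposition \ref{prop:spread} yields
$$\limsup_{n\to\infty}n^q\,\E\W_p^p(\lambda_h,zg)\les\E[W^{1+q}\1_{W>L^d}]+(ML^{2-d})^{p/2}+N(W\1_{W>M}).$$
We let $L\to\infty$ and then $M\to\infty$.

For the domination, divide the weights of $\nu_x$ by $g(x)\asymp1$ and rescale $\Lambda_L$ to $Q_0$. We get a Poisson sample with $n=L^d$ and uniform target. Applying \eqref{eq:split} with $h=0$ gives $C_L(\nu_x)\les N(W)+n^q\PP(z<1/4)$. We claim that $\PP(z<1/4)\les n\langle m^{1+q}\rangle$. This is trivial if $n\langle m\1_{m>1}\rangle>1/2$, and otherwise it follows from \eqref{eq:mass} applied to $m\1_{m\le1}$. Hence $C_L(\nu_x)\les1+\int\Psi\,d\nu_x$. The integral of this bound over $Q_0$ is $1+\E[\Psi(W)]<\infty$, which also proves the last assertion of the lemma.

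\subsubsection*{Case (B)}
In this paragraph the constants may depend on the law of $(X,W)$. Choose $b\in(d/(d-p),\min(s,2))$ and put $t=bp+p(1-b/s)$. If $b$ is close enough to $d/(d-p)$, then $t>d(b-1)$. By H\"older's inequality, $\E[W^b(1+|X|)^t]<\infty$. Set $\vartheta=1-1/b>q$ and $G(x)=\int w^bd\nu_x$. By \eqref{eq:ros} and $g(Q)\le G(Q)^{1/b}$,
\begin{equation}\label{eq:imb}
\E|\mu_n(Q)-zg(Q)|\les n^{-\vartheta}G(Q)^{1/b}.
\end{equation}

Call a dyadic cube \emph{admissible} if its side is at most $1$ or its closure avoids the origin. The maximal admissible cubes partition $\R^d$, and $|x|\les\ell(Q)$ on each of them. On a cube of side $h$, the measures $\lambda_h$ and $zg$ are proportional, so their common part need not move. We then match as much of the remaining mass as possible inside admissible cubes of increasing size. The mass left in the maximal cubes is matched arbitrarily, using $|x-y|^p\les|x|^p+|y|^p$. This gives
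$$\W_p^p(\lambda_h,zg)\les\sum_{Q\text{ admissible},\ \ell(Q)\ge h}\ell(Q)^p\,|\mu_n(Q)-zg(Q)| .$$
On an admissible cube, $1+|x|$ varies by a bounded factor. H\"older's inequality over the admissible cubes of a given side $\ell$ therefore gives
$$\sum_QG(Q)^{1/b}\les\Big(\int(1+|x|)^tG\Big)^{1/b}\Big(\ell^{-d}\int(1+|x|)^{-t/(b-1)}dx\Big)^{\vartheta}\les\ell^{-d\vartheta}.$$
Summing over the scales, we get $n^q\,\E\W_p^p(\lambda_h,zg)\les n^{q-\vartheta}h^{p-d\vartheta}\le L^{p-d\vartheta}$. This tends to $0$ as $L\to\infty$.

We apply the same matching to the homogeneous process in $\Lambda_L$, subdivided down to cubes of side between $1$ and $2$. The smallest cubes cost $\les g(x)$ per unit volume. At scale $\ell$, \eqref{eq:ros} bounds the expected imbalance per unit volume by $C\ell^{-d\vartheta}G(x)^{1/b}$. Hence $C_L(\nu_x)\les g(x)+G(x)^{1/b}$, which is integrable by the same use of H\"older's inequality. Finally, $b>\max(a,1+q)$, so $G(x)<\infty$ implies $\int\Psi\,d\eta_x<\infty$. \qed

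\subsection{Proof of Lemma \ref{lem:stationary}}

Select measurably an optimal plan for $\Wb^p_{\Lambda_L}(\xi,1)$ and restrict it to $\Lambda_L\times\Lambda_L$. Write the result as $\Pi^L_u(\xi)(dx)\,du$, where the $\Pi^L_u(\xi)$ are sub-probability measures. We average over the position of the cube:
$$\pi_L(\xi,\cdot)=L^{-d}\int_{\Lambda_L}\big(\Pi^L_u(\xi+u)-u\big)\,du .$$
This is a sub-probability measure carried by the atoms of $\xi$. By Fubini's theorem and stationarity,
\begin{equation}\label{eq:sub}
\int\big(y+\pi_L(\xi-y,\cdot)\big)\,dy\le\xi,\qquad\E\int|x|^p\,\pi_L(\xi,dx)\le\underline C_L(\eta).
\end{equation}
Lebesgue mass that is matched to the boundary either lies within distance $R$ of it or pays at least $R^p$. Thus
$$1-\E\pi_L(\xi,\R^d)\le2dR/L+\underline C_L(\eta)R^{-p}.$$
This tends to $0$ along a sequence of values of $L$ realizing \eqref{def:beta}, if we take $R=\sqrt L$.

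Let $\mathsf C$ be the measure on pairs $(\xi,x)$ obtained by integrating the counting measure on the atoms of $\xi$ against the law of $\xi$. The functions $k_L(\xi,x)=\pi_L(\xi,\{x\})$ are bounded in $L^2(\mathsf C)$. By Mazur's lemma, convex combinations of terms far along the sequence converge in $L^2(\mathsf C)$ and almost everywhere. Their limit defines a kernel $\pi$.

By Fatou's lemma, $\pi$ is a sub-probability kernel satisfying \eqref{eq:sub}, with cost at most $\beta$. No mass is lost in the limit, because $\mathsf C(|x|\le R)<\infty$ and the expected mass of $\pi_L$ outside this set is $O(R^{-p})$. So $\pi$ is almost surely a probability. The two sides of the first inequality in \eqref{eq:sub} are then stationary random measures with the same intensity, and they must be equal.

Finally, the law of $\xi$ is invariant under $x\mapsto-x$. Averaging $\pi$ with its reflected version preserves all these properties and makes $\E D=0$. \qed

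\subsection{Proof of Lemma \ref{lem:cutoff}}

We may assume that $\beta=\beta_{p,d}(\eta)<\infty$. Put $\eps=1/L$ and $n=L^d$. Shrink space by $\eps$ and masses by $1/n$, and keep the notation $\Pi_y$ for the rescaled coupling of Lemma \ref{lem:stationary}. Let $\mu$ be the restriction of the rescaled process to $Q_0$, and let $z$ be its mass. Then $C_L(\eta)=\eps^{-p}\E\W_p^p(\mu,z\1_{Q_0})$. We use the seminorm $\|\cdot\|_*$ with $g=\1_{Q_0}$.

Fix $\chi\in C_c^2(Q_0)$ with $0\le\chi\le1$. We move $\mu$ in three pieces.
\begin{itemize}
\item The plan $\chi(x)\Pi_y(dx)\1_{Q_0}(y)\,dy$ moves part of $\chi\mu$ onto the density $\varrho(y)=\int\chi\,d\Pi_y$. Its expected cost is at most $\eps^p\beta$.
\item The rest of $\chi\mu$ is coupled to points outside $Q_0$. Its expected mass is at most $\PP(\eps|D|\ge\mathrm{dist}(\mathrm{supp}\,\chi,\partial Q_0))=o(\eps^p)$. We spread it uniformly over $Q_0$.
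\item The measure $(1-\chi)\mu$ is a sample with weights $W'=(1-\chi(X))W$ and mean $1-\chi$. We replace it by the corresponding measure $\tilde\mu_0$ of Proposition \ref{prop:spread}.
\end{itemize}
Call the result $\mu'$. Then $\|\mu'\|_*\le\|\varrho-\chi\|_*+\|\tilde\mu_0-(1-\chi)\|_*$, and Proposition \ref{prop:spread} gives
\begin{equation}\label{eq:three}
\begin{aligned}
\eps^{-p}\,\E\W_p^p(\mu,\mu')&\le\beta+o(1)+CN(W'),\\
\eps^{-p}\,\E\|\mu'\|_*^p&\les\eps^{-p}\,\E\|\varrho-\chi\|_*^p+N(W').
\end{aligned}
\end{equation}

We claim that $\E\|\varrho-\chi\|_*^p=o(\eps^p)$. The field $j(y)=\int x\,\pi(\xi-y,dx)$ is stationary, ergodic, centered and in $L^p$. Taylor's formula gives
$$\varrho(y)-\chi(y)=\eps\,u(y)+e(y),\qquad u(y)=\nabla\chi(y)\cdot j(y/\eps),$$
where
$$\E|e(y)|^p\le C_\chi\eps^p\,\E\big[|D|^p\min(1,\eps|D|)^p\big]=o(\eps^p).$$
The term $e$ is negligible because $\|e\|_*\les\|e\|_p$. Let $u_\delta$ be obtained by averaging $u$ over the dyadic cubes of side $\delta$. Poincar\'e's inequality gives $\|u\|_*\les\delta\|u\|_p+\|u_\delta\|_p$. Freezing $\nabla\chi$ on each cube and applying the $L^p$ ergodic theorem to $j$, we get $\limsup_{\eps\to0}\E\|u_\delta\|_p^p\les_{\chi,\beta}\delta^p$. Letting $\delta\to0$ proves the claim.

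We now apply \eqref{eq:peyre} to $\mu'$ outside the exponentially unlikely event $\{z<1/4\}$. With \eqref{eq:three} and the triangle inequality, this gives
$$\limsup_{L\to\infty}C_L(\eta)^{1/p}\le\beta^{1/p}+CN(W')^{1/p}.$$
Since $\langle\Psi(W')\rangle\le\|1-\chi\|_{L^1(Q_0)}\int\Psi\,d\eta$, the last term vanishes as $\chi$ increases to $1$. \qed

\section{Proof of the finite sample bounds}\label{sec:finite}

\subsection{Proof of Theorem \ref{thm:finite}}

Put $A=n\,\E[\min(W/n,1)^{1+q}]$ and $E=\E\W_p^p(\hat g_n,g)$. It is enough to prove that
\begin{equation}\label{eq:chain}
A\les\E\sum_i\bar W_i^{1+q}\les E\les A+\W_p^p(g_n,g)\qquad\text{and}\qquad\W_p^p(g_n,g)\les E+A .
\end{equation}

The event $\sum_{j\ne i}W_j\le2n$ is independent of $W_i$ and has probability at least $1/2$. On it, $\bar W_i\ge\frac13\min(W_i/n,1)$. This gives the first inequality. The second holds because the mass $\bar W_i$ sent to $X_i$ comes from a density bounded by $c$.

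For the other two we truncate the weights. In this proof, let $m_i=W_i\1_{W_i\le n}/n$, $\mu=\sum_im_i\delta_{X_i}$ and $z=\sum_im_i$. Then $\E\mu=(1-\tau_n)g_n\le g$, $\E z\in[1/2,1]$ and $g_n\le2c$. Let $\mathscr G$ be the event that all $W_i\le n$ and $|z-\E z|\le1/4$. By \eqref{eq:mass}, independence and $n\PP(W>n)\le A$,
\begin{equation}\label{eq:good}
\E[(1+z)\1_{\mathscr G^c}]\les A .
\end{equation}
On $\mathscr G$ we have $\hat g_n=\mu/z$ and $z\in[1/4,5/4]$. By \eqref{eq:peyre}, on this event
$$\W_p(\hat g_n,g)\les\W_p(\mu,\tilde\mu_0)+\|\tilde\mu_0-\E\tilde\mu_0\|_*+\|\E\tilde\mu_0-\E\mu\|_*+\|g_n\|_* .$$
By Proposition \ref{prop:spread}, the $p$-th moments of the first three terms are $\les A$. The last term is bounded by \eqref{eq:rev}. Together with \eqref{eq:good}, this proves the third inequality.

Finally, convexity and \eqref{eq:good} give
$$(1-\tau_n)\W_p^p(g_n,g)=\W_p^p(\E\mu,(\E z)g)\le\E\W_p^p(\mu,zg)\le\tfrac54E+C\,\E[z\1_{\mathscr G^c}]\les E+A .$$
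This completes the proof of \eqref{eq:chain}.

For the last assertion, note that $\W_p^p(g_n,g)\les\|g_n-g\|_1\le2\tau_n$. Both $A$ and $\tau_n$ are at most $n^{-q}\E[W^{1+q}]$. If $\tau_n>1/2$, the bound is trivial. \qed

\subsection{Proof of Theorems \ref{thm:const}(i) and \ref{thm:main}(iii)}

Section \ref{sec:lower} shows that $\beta_{p,d}(\eta)<\infty$ implies $\int\Psi\,d\eta<\infty$. For the converse, take $X$ uniform on $Q_0$ and $W$ independent of $X$ with law $\eta$. Then $I=\beta_{p,d}(\eta)$, which is finite by Theorem \ref{thm:main}(ii). If $p>a$, Theorems \ref{thm:main}(i) and \ref{thm:finite} give $\beta_{p,d}(\eta)\les\int w^{1+q}d\eta$. The reverse inequality is \eqref{eq:atom}.

Under Hypothesis \ref{hyp} and for $p>a$, it follows that
$$I\asymp\int g f^{-q}\Big(\int w^{1+q}d\eta_x\Big)dx=\E\big[g(X)^{-q}W^{1+q}\big]\asymp\E[W^{1+q}].$$
If this quantity is finite, we apply Theorem \ref{thm:main}(ii). Otherwise we apply Theorem \ref{thm:main}(i). \qed

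\section{The constant in high dimension}\label{sec:high}

We prove Theorem \ref{thm:const}(ii). Let $\eta$ be supported in $[0,M]$. In this section the constants depend on $p$ and $M$, but not on $d$.

Give the atom $(x_i,w_i)$ of $\xi$ the score $v_d|x_i-y|^d/w_i$ at the point $y$. For fixed $y$, the pairs (score, weight) form a Poisson process with intensity $dt\otimes w\,\eta(dw)$. The smallest score $T$ is therefore a standard exponential variable. It is independent of the weight of the winning atom, whose law is $w\,\eta(dw)$.

\subsection{Lower bound}

By \eqref{eq:palm}, the atom chosen by the kernel $\pi$ of Lemma \ref{lem:stationary} has a weight $W^*$ with law $w\,\eta(dw)$. Its position $D$ satisfies $v_d|D|^d\ge TW^*$, with $T$ taken at $y=0$. Since $\E\log T=-\gamma$, Jensen's inequality gives
$$v_d^{\,q}\,\beta_{p,d}(\eta)\ge\E[(TW^*)^q]\ge e^{q(H-\gamma)}.$$

\subsection{Upper bound}

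Assign each point $y$ to the atom of smallest score, provided that this score is at most $d$. The cost per unit volume is at most $v_d^{-q}\,\Gamma(1+q)\int w^{1+q}d\eta$.

Let $V$ be the volume assigned to an atom of weight $w$ added at the origin, and let $B$ be the centered ball of volume $Md$. Then $\E V=w(1-e^{-d})$. Only points $y\in B$ can be assigned to this atom. For such a point, assignment is a void event for the Poisson process over $y+B$. Consequently,
$$\operatorname{Var}V\le\int_B\int_B|(y+B)\cap(y'+B)|\,dy\,dy'\le2\,(0.9)^d(Md)^3.$$
Indeed, two balls of radius $r$ whose centers are at distance at least $0.9r$ intersect inside a ball of radius $0.9r$.

We multiply the mass taken from each cell by $\min(1,w/V)$, and obtain a stationary partial coupling. The unmatched parts $\sigma$ of the Lebesgue measure and $\sigma'$ of $\xi$ have the same intensity
$$\epsilon=\int\E(w-V)_+\,\eta(dw)\le Ce^{-d/20}.$$

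Adding one atom creates a cell of volume at most $Md$, and removes at most that volume from the other cells. It thus changes $\sigma-\sigma'$ by at most $Cd$ in total variation. Let $\Delta_x$ denote this change when the atom is added at $x$. The Poincar\'e inequality for Poisson processes \cite{LP} and stationarity give
$$\operatorname{Var}\big((\sigma-\sigma')(Q)\big)\le\int\E[\Delta_x(Q)^2]\,dx\le Cd\int\E\big[|\Delta_x|(Q)\big]\,dx\le Cd^2|Q| .$$
For a cube of side $2^j$, the expected imbalance per unit volume is therefore at most
$$\min\big(2\epsilon,\,Cd\,2^{-jd/2}\big)\le C(\epsilon d)^{1/2}2^{-jd/4}.$$

Let $L=2^K$. We match $\sigma$ and $\sigma'$ in $\Lambda_L$ dyadically, starting from the unit cubes, and send the final remainder to the boundary. For $d\ge8p$, the expected cost per unit volume is at most
$$Cd^{p/2}\Big(\epsilon+(\epsilon d)^{1/2}\sum_{j\ge0}2^{j(p-d/4)}\Big)\le Ce^{-d/50}.$$
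The partial coupling has bounded range, so its pairs that cross $\partial\Lambda_L$ contribute $o(L^d)$ to the boundary cost. Letting $L\to\infty$ in \eqref{def:beta}, and using $v_d\le1$ for large $d$, we obtain the upper bound.

Both bounds equal $1+q(H-\gamma)+O(d^{-2})$. Applying them to $\eta$ and to $\delta_1$ gives the last assertion of the theorem. \qed

\end{document}
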